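\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Gaussian replacement can decrease the entropy\\
of a sum of i.i.d.\ random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Eskenazis, Nayar and Tkocz asked whether $h(X+X')\leq h(X+Z)$ whenever $X,X'$ are i.i.d.\ and $Z$ is an independent Gaussian with the same variance. For random vectors in $\R^d$, Gavalakis, Kontoyiannis and Madiman proved this up to an error linear in $d$. It is shown here that the inequality is false in every sufficiently large dimension, and that a linear error is necessary. Moreover, $X+X'$ can be within relative entropy $1/d$ of a Gaussian while $X+Z$ is at relative entropy at least $d^{1-o(1)}$ from every Gaussian. The exponent $1$ is optimal. Consequences are drawn for the stability of Cram\'er's theorem and for Gaussian inputs on additive-noise channels. By contrast, the analogous inequality for R\'enyi divergence of order two holds in all dimensions. The one-dimensional case of the question is not settled.
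\end{abstract}

\section{Introduction}

For a random vector $Y$ in $\R^d$ with density $f$ and finite second moment, let $h(Y)=-\int f\log f$ be its entropy, in nats. Its \emph{relative entropy from Gaussianity} is
$$D(Y)=D(Y\|Y^*)=h(Y^*)-h(Y),$$
where $Y^*$ is Gaussian with the mean and covariance of $Y$. We call $Y$ \emph{isotropic} if it has mean zero and identity covariance. Throughout, $X'$ is a copy of $X$, $Z$ is a Gaussian with the covariance of $X$, and $X,X',Z$ are independent.

\subsection{Replacing a summand by a Gaussian}

Does the maximum entropy property of the Gaussian survive the addition of an independent summand? For unrelated summands it does not~\cite{AZ,ENT}, even when both are symmetric and log-concave~\cite{MNT}. Counterexamples arise because one summand can cancel the other's deviation from Gaussianity. When the summands have the same law, small deviations reinforce each other instead. Eskenazis, Nayar and Tkocz~\cite{ENT} asked, for $d=1$, whether
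\begin{equation}\label{eq:ENT}
h(X+X')\leq h(X+Z)
\end{equation}
always holds, and they proved it for Gaussian scale mixtures. The two sums have the same covariance, so \eqref{eq:ENT} is equivalent to $D(X+Z)\leq D(X+X')$.

The half-bit theorem of Zamir and Erez~\cite{ZE} gives \eqref{eq:ENT} with an error of $\frac12\log2$ per dimension. Gavalakis, Kontoyiannis and Madiman~\cite{GKM} studied the question in $\R^d$ and obtained
\begin{equation}\label{eq:GKM}
h(X+X')\leq h(X+Z)+\frac d2\log\frac2\varphi,\qquad \varphi=\frac{1+\sqrt5}{2},
\end{equation}
leaving open whether any error term is needed. To our knowledge, no counterexample to \eqref{eq:ENT} was known in any dimension. (The conjecture from~\cite{ENT} on cube projections, treated in~\cite{Ky}, is a different problem.)

Our main result is that \eqref{eq:ENT} fails in high dimension, even when $X+X'$ is almost exactly Gaussian.

\begin{theorem}[Failure of Gaussian replacement]\label{thm:main}
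For every sufficiently large $d$ there is an isotropic random vector $X$ in $\R^d$, with a bounded density, such that
$$D(X+X')\leq\frac1d\qquad\text{and}\qquad D(X+Z)\geq d\,e^{-400\sqrt{\log d}}.$$
\end{theorem}

Since $h(X+Z)\geq h(Z)$, every $X$ satisfies $D(X+Z)\leq\frac d2\log2$. The lower bound is therefore optimal up to a factor $d^{o(1)}$. Taking products determines the order of the best error term in \eqref{eq:GKM}.

\begin{corollary}[A linear error is necessary]\label{cor:linear}
There is a $c>0$ such that, for every sufficiently large $d$, some isotropic $X$ in $\R^d$ has $h(X+X')\geq h(X+Z)+cd$.
\end{corollary}

The answer changes if relative entropy is replaced by R\'enyi divergence of order two. Write $D_2(Y)=\log\int f^2/f^*$, where $f^*$ is the density of $Y^*$.

\begin{theorem}[Order two]\label{thm:renyi}
In every dimension, each $X$ with a density and finite second moment satisfies $D_2(X+X')\geq2D_2(X+Z)$.
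\end{theorem}

\subsection{Cram\'er's theorem and Gaussian inputs}

By Cram\'er's theorem, $D(X+X')=0$ forces $X$ to be Gaussian. Bobkov, Chistyakov and G\"otze~\cite{BCG} showed that, on the line, this is stable in relative entropy once the summands are regularized by Gaussian noise. Weak stability in each fixed dimension is proved in~\cite{GKM}. Theorem~\ref{thm:main} rules out a dimension-free entropic statement, even for i.i.d.\ summands and regularizing noise as strong as $X$ itself. This is distinct from stability of the entropy power inequality~\cite{EGK}, whose hypothesis also involves $h(X)$.

There is also a channel coding interpretation. Regard an isotropic $X$ as additive noise in $\R^d$, and let $C=\sup I(W;W+X)$, over inputs $W$ independent of $X$ with $\E|W|^2\leq d$. A copy of the noise can then be an essentially optimal input while the Gaussian is far from optimal.

\begin{corollary}[A noise that is its own near-optimal input]\label{cor:channel}
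For the vectors of Theorem~\ref{thm:main},
$$I(X';X'+X)\geq C-\frac1d\qquad\text{and}\qquad I(Z;Z+X)\leq C-d^{1-o(1)}.$$
\end{corollary}

\subsection{Ideas and techniques}

The proof has two steps. In Section~\ref{s:side} we construct a vector $Y$ with side information $T$ for which a conditional form of \eqref{eq:ENT} fails. The density of $Y$ is a Gaussian density with a radial oscillation of frequency $\omega$. In $Y+Y'$ the oscillation is damped to size $e^{-c\omega^2}$. However, the logarithm of a mixture of two Gaussian densities has complex singularities, so its correlation with the oscillation is as large as $e^{-O(\omega)}$. We let $T$ reveal, with a small probability $p$, that $Y$ comes from a translate of such a mixture. With the right sign of the oscillation, adding $Y'$ then hides $T$ better than adding a Gaussian does. This gain is linear in $p$, while the interaction between $T$ and its copy $T'$ is quadratic in $p$.

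In Section~\ref{s:coding} we remove the side information. We draw many blocks, with the sequence of values of $T$ taken from a random codebook. Its rate is high enough for $X+X'$ to be nearly Gaussian, but too low for $X+Z$ to be so.

Perturbing a Gaussian to gain entropy against a non-Gaussian partner is an idea of Abbe and Zheng~\cite{AZ}. Trading an auxiliary variable for a codebook goes back to the comparison of channels by K\"orner and Marton~\cite{KoM}. Our covering estimate is a form of soft covering~\cite{Wyner,HV} for a multiple access channel~\cite{Steinberg}, proved by the standard Jensen argument (cf.~\cite{Hayashi}). We include the proof because the two senders share one codebook and a finite-length bound is needed.

\section{Preliminaries}\label{s:prelim}

We write $\gamma_t$ for the $N(0,tI)$ density in the dimension at hand, and $\gamma=\gamma_1$. The vectors $G,G'$ are standard Gaussians, independent of each other and of everything else. The symbol $D(Y\|\gamma_2\,|\,T)$ denotes the relative entropy from $\gamma_2$ of the conditional law of $Y$ given $T$, averaged over $T$. We use the bound $D(P\|Q)\leq\int(P-Q)^2/Q$, and the following standard bounds for a mixture $\bar P=\frac1M\sum_{j=1}^MP_j$:
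\begin{equation}\label{eq:mix}
\frac1M\sum_jD(P_j\|Q)-\log M\leq D(\bar P\|Q)\leq\frac1M\sum_jD(P_j\|Q).
\end{equation}

We also need the nonuniform Berry--Esseen theorem.

\begin{lemma}{\em\cite[Chapter V]{Petrov}}\label{lem:BE}
Let $\xi_1,\ldots,\xi_m$ be i.i.d.\ with mean zero and variance one, and let $\Phi$ be the standard normal distribution function. For an absolute constant $C_0$ and all $r\in\R$,
$$\Big|\mathbb P\Big(m^{-1/2}\sum_i\xi_i\leq r\Big)-\Phi(r)\Big|\leq\frac{C_0\,\E|\xi_1|^3}{\sqrt m\,(1+|r|)^3}.$$
\end{lemma}

The gain in entropy will come from one oscillatory integral. Put
$$\ell(t)=\log(1+e^t),\qquad g_*(r)=\tfrac12\big[\ell(r-\tfrac12)+\ell(r+\tfrac12)\big].$$

\begin{lemma}\label{lem:osc}
If $\omega$ is a sufficiently large odd multiple of $\pi$, then
$$\Big|\int_\R\cos(\omega r)\,g_*(r)\gamma(r)\,dr\Big|\geq2e^{-4\omega}.$$
\end{lemma}

\begin{proof}
In the strip $0\leq\operatorname{Im}t\leq2\pi$, the function $1+e^t$ has a single zero, which is simple and lies at $i\pi$. So $\ell$ continues analytically to the strip slit along $[i\pi,2i\pi]$. It grows at most linearly at infinity, and it jumps by $2\pi i$ from the left side of the slit to the right. Move the contour to the upper edge of the strip, passing around the two slits of $g_*$. This gives
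$$\int_\R e^{i\omega r}g_*(r)\gamma(r)\,dr=-\pi\sum_{a=\pm1/2}e^{i\omega a}\int_\pi^{2\pi}e^{-\omega y}\gamma(a+iy)\,dy+O(e^{-2\pi\omega}).$$
Here $\gamma(a+iy)=(2\pi)^{-1/2}e^{\pi^2/2-1/8}e^{-i\pi a}+O(y-\pi)$, so the right-hand side equals
$$-\sqrt{2\pi}\,e^{\pi^2/2-1/8}\,\frac{e^{-\pi\omega}}{\omega}\Big[\cos\frac{\omega-\pi}2+O(1/\omega)\Big].$$
The cosine is $\pm1$. Take real parts and use $\pi<4$.
\end{proof}

\section{Entropy comparison with side information}\label{s:side}

This section proves the conditional counterexample. Here $(T',Y')$ denotes an independent copy of $(T,Y)$.

\begin{theorem}[Failure with side information]\label{thm:side}
Let $\omega$ be a sufficiently large odd multiple of $\pi$, and let $m=\lceil e^{20\omega}\rceil$. There is a pair $(T,Y)$, with $Y$ in $\R^m$, having the following properties.
\begin{enumerate}
\item[$(i)$] The density $\mu$ of $Y$ satisfies $\gamma/2\leq\mu\leq2\gamma$. Its conditional densities $\nu_t$ given $T=t$ are bounded by $(m/2\pi)^{m/2}$.
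\item[$(ii)$] $D(Y+Y'\|\gamma_2)\leq e^{-\omega^2/5}$.
\item[$(iii)$] $D(Y+G\|\gamma_2\,|\,T)\geq\frac12D(Y+Y'\|\gamma_2\,|\,T,T')+m^{-3}$.
\end{enumerate}
\end{theorem}

In the rest of the section $\omega$ is large, implied constants are absolute, and
$$R(x)=\frac{|x|^2-m}{\sqrt{2m}},\qquad\eta=e^{-\omega^2/9},\qquad\kappa=e^{-4\omega}.$$
Note that $\eta$ is smaller than any fixed power of $1/m$. For crude estimates we use the fact that any density $P\leq(m/2\pi)^{m/2}$ on $\R^m$ satisfies
\begin{equation}\label{eq:crude}
\log\frac{P(y)}{\gamma_2(y)}\leq\frac m2\log(2m)+\frac{|y|^2}4.
\end{equation}

\subsection{A perturbation that disappears in sums}

For bounded functions $\phi,\psi$ on $\R^m$, define
$$(\phi\star\psi)(y)=\E[\phi(G)\psi(G')\mid G+G'=y].$$
Then $(\phi\gamma)*(\psi\gamma)=(\phi\star\psi)\gamma_2$. Let $\|\cdot\|$ be the norm of $L^2(\gamma_2)$. If $P=(1+z)\gamma$ is a probability density and $z$ is bounded, it follows that
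\begin{equation}\label{eq:chi}
D(P*P\|\gamma_2)\leq\|2\,z\star1+z\star z\|^2.
\end{equation}
Our perturbation is
$$u_0(x)=\cos(\omega R(x))-\E\cos(\omega R(G)),$$
which has $|u_0|\leq2$ and $\int u_0\gamma=0$.

\begin{lemma}\label{lem:invisible}
We have $|\E\cos(\omega R(G))|\leq\eta$, and
$$\|u_0\star1\|\leq2\eta,\qquad\|u_0\star u_0\|\leq4\eta,\qquad\Big|\int|x|^2u_0\gamma\Big|\leq2m\eta.$$
\end{lemma}

\begin{proof}
Put $\alpha=\omega/\sqrt{2m}$, so that $(1+\alpha^2)^{-m/4}\leq\eta$. The function $\chi=e^{i\omega R}$ equals $e^{i\alpha|x|^2}$ times a constant of modulus one. For $N\sim N(0,vI)$ and $b\in\R^m$,
$$\big|\E e^{i\alpha|b+N|^2}\big|=\Big|(1-2i\alpha v)^{-m/2}\exp\frac{i\alpha|b|^2}{1-2i\alpha v}\Big|\leq(1+4\alpha^2v^2)^{-m/4}.$$
Hence $|\E\chi(G)|\leq\eta$. The last claim of the lemma now follows from
$\E[|G|^2e^{i\alpha|G|^2}]=m(1-2i\alpha)^{-m/2-1}$.

Given $G+G'=y$, write $G=y/2+N$ and $G'=y/2-N$, with $N\sim N(0,I/2)$. The same formula gives $|\chi\star1|\leq\eta$. Since $|G|^2+|G'|^2=|y|^2/2+2|N|^2$, it also gives $|\chi\star\chi|\leq\eta$. Finally, $|G|^2-|G'|^2=2y\cdot N$, so
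$$(\chi\star\bar\chi)(y)=e^{-\alpha^2|y|^2},\qquad\|\chi\star\bar\chi\|=(1+8\alpha^2)^{-m/4}\leq\eta.$$
Expanding $u_0=\operatorname{Re}\chi-\operatorname{Re}\E\chi(G)$ yields $\|u_0\star1\|\leq2\eta$ and $\|u_0\star u_0\|\leq\eta+3\eta^2$.
\end{proof}

\subsection{A summand that detects the perturbation}

Let $s=1/m$ and $\tau=\sqrt{2/m}$. Let $B$ be a fair bit, and let $V$ have law $N(0,sI)$ if $B=0$ and $N(0,\tau I)$ if $B=1$. The density of $V+G$ is $q=\frac12(\gamma_{1+s}+\gamma_{1+\tau})$. Define
\begin{equation}\label{eq:g}
g(x)=\E\log q(x+V)+\frac{|x|^2}4+\text{const},
\end{equation}
with the constant chosen so that $\int g\gamma=0$.

\begin{lemma}\label{lem:detect}
We have $\int|g|\gamma=O(\sqrt m)$ and $\big|\int u_0g\gamma\big|\geq\kappa$.
\end{lemma}

\begin{proof}
Write $\log q=\log(\gamma_{1+s}/2)+\ell(\Lambda)$, where
\begin{align*}
\Lambda(y)=\log\frac{\gamma_{1+\tau}(y)}{\gamma_{1+s}(y)}
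&=\frac{|y|^2}2\Big(\frac1{1+s}-\frac1{1+\tau}\Big)-\frac m2\log\frac{1+\tau}{1+s}\\
&=(1+O(\tau))R(y)-\tfrac12+O(\tau).
\end{align*}
The last line uses $|y|^2=m+\sqrt{2m}\,R(y)$ and $\frac1{1+t}+\log(1+t)=1+\frac{t^2}2+O(t^3)$. Thus
\begin{equation}\label{eq:gsplit}
g(x)=g_1(x)+\beta(|x|^2-m)+\text{const},\qquad g_1(x)=\E\,\ell(\Lambda(x+V)),
\end{equation}
with $\beta=\frac14-\frac1{2(1+s)}$. Next,
$$R(G+V)-R(G)-B=\frac{2\,G\cdot V+|V|^2}{\sqrt{2m}}-B$$
has $L^2$ norm $O(\sqrt\tau)=O(m^{-1/4})$. Since $\ell$ is $1$-Lipschitz,
\begin{equation}\label{eq:gapprox}
\int|g_1-g_*(R)|\,\gamma=O(m^{-1/4}).
\end{equation}
In particular $\int|g_1|\gamma=O(1)$, and the first claim follows from \eqref{eq:gsplit}.

The variable $R(G)$ is the normalized sum of the i.i.d.\ variables $(G_i^2-1)/\sqrt2$. The derivative of $\cos(\omega r)g_*(r)$ is $O(\omega(1+|r|))$. Integration by parts and Lemma~\ref{lem:BE} therefore give
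$$\E\big[\cos(\omega R(G))g_*(R(G))\big]=\int_\R\cos(\omega r)g_*(r)\gamma(r)\,dr+O(\omega m^{-1/2}).$$
By \eqref{eq:gsplit}, \eqref{eq:gapprox} and Lemma~\ref{lem:invisible}, the quantity $\int u_0g\gamma$ differs from the last integral by
$$O(m^{-1/4}+\omega m^{-1/2}+m\eta)=O(e^{-5\omega}).$$
Lemma~\ref{lem:osc} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:side}}

Choose $u=\pm u_0$ so that $\int ug\gamma\leq-\kappa$, and set
$$\epsilon=\kappa/18,\qquad p=m^{-2},\qquad\mu=(1+\epsilon u)\gamma.$$
Let $U$ be independent of $V$, with density $\theta_0^{-1}\min(\gamma_{1-s},\gamma_{1-\tau})$. By Cauchy--Schwarz, the normalizing constant satisfies
$$\theta_0\geq\frac12\Big(\int\sqrt{\gamma_{1-s}\gamma_{1-\tau}}\Big)^2=\frac12\Big[1-\Big(\frac{\tau-s}{2-s-\tau}\Big)^2\Big]^{m/2}\longrightarrow\frac12e^{-1/4}>\frac13.$$
Since $\gamma_{1-s}*\gamma_s=\gamma_{1-\tau}*\gamma_\tau=\gamma$, the density of $U+V$ is $f\gamma$ for some function $0\leq f\leq3$.

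With probability $p$, let $T=U$ and $Y=U+V$. Thus, for $t\in\R^m$, $\nu_t$ is the density of $t+V$. With probability $1-p$, let $T$ be a blank symbol $\circ$, and draw $Y$ from
$$\nu_\circ=(1+z)\gamma,\qquad z=\frac{\epsilon u-p(f-1)}{1-p}.$$
This is a probability density because $\int z\gamma=0$ and $|z|\leq3\epsilon$. The density of $Y$ is $pf\gamma+(1-p)\nu_\circ=\mu$. Property $(i)$ is immediate, and $(ii)$ follows from \eqref{eq:chi} and Lemma~\ref{lem:invisible}.

To prove $(iii)$, put $A=\E D(\nu_U*\gamma\|\gamma_2)$. Discarding the blank symbol gives
\begin{equation}\label{eq:a1}
D(Y+G\|\gamma_2\,|\,T)\geq pA.
\end{equation}
We bound $D(Y+Y'\|\gamma_2\,|\,T,T')$ by splitting into three cases.

\smallskip\noindent\emph{Neither symbol is blank.} This has probability $p^2$. By \eqref{eq:crude} and $\E|U+V|^2\leq3m$, the contribution is $O(p^2m\log m)$.

\smallskip\noindent\emph{Both symbols are blank.} Lemma~\ref{lem:invisible} and the boundedness of $u$ and $f$ show that $\|z\star1\|$ and $\|z\star z\|$ are $O(\eta+p)=O(p)$. By \eqref{eq:chi}, the contribution is $O(p^2)$.

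\smallskip\noindent\emph{Exactly one symbol is blank.} This has probability $2p(1-p)$. Let $P=\nu_U*\gamma=q(\cdot-U)$ and $\tilde P=\nu_U*\nu_\circ$. Then
$$D(\tilde P\|\gamma_2)=D(P\|\gamma_2)+D(\tilde P\|P)+\int(\tilde P-P)\log\frac P{\gamma_2}.$$
Since $|\tilde P-P|\leq3\epsilon P$, the middle term is at most $9\epsilon^2=\epsilon\kappa/2$. The average of the last term over $U$ is
$$\int z(x)\,\E\big[\log q(x+V)-\log\gamma_2(x+U+V)\big]\,\gamma(x)\,dx=\int zg\gamma.$$
Here we used \eqref{eq:g}, $\E(U+V)=0$ and $\int z\gamma=0$. By Lemma~\ref{lem:detect} and the choice of $u$,
$$(1-p)\int zg\gamma\leq-\epsilon\kappa+O(p\sqrt m).$$
So this case contributes at most $2pA-p\epsilon\kappa+O(p^2\sqrt m)$.

\smallskip
Adding the three contributions and using \eqref{eq:a1},
$$D(Y+G\|\gamma_2\,|\,T)-\tfrac12D(Y+Y'\|\gamma_2\,|\,T,T')\geq p\Big[\frac{e^{-8\omega}}{36}-O\Big(\frac{\log m}m\Big)\Big].$$
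As $m=\lceil e^{20\omega}\rceil$, the right-hand side exceeds $p/m=m^{-3}$. \qed

\section{Removing the side information}\label{s:coding}

\subsection{A random codebook}

The gap in property $(iii)$ leaves room for a coding rate that lies above the threshold for $X+X'$ and below the threshold for $X+G$.

\begin{theorem}[Coding]\label{thm:code}
Let $m$ be sufficiently large, and let $(T,Y)$ satisfy $(i)$ and $(iii)$ of Theorem~\ref{thm:side}. For every $n\geq m^{12}$ there is a random vector $X$ in $\R^{nm}$, with bounded density and finite second moment, such that
\begin{align}
D(X+X'\|\gamma_2)&\leq2nD(Y+Y'\|\gamma_2)+e^{-n/(5m^{11})},\label{eq:cover}\\
D(X+G\|\gamma_2)&\geq\frac n{2m^3}-2.\label{eq:pack}
\end{align}
\end{theorem}

\begin{proof}
Write $S=Y+Y'$ and $\delta=m^{-3}$, and put
$$a_0=D(S\|\gamma_2),\qquad a_1=D(Y+G\|\gamma_2\,|\,T),\qquad a_2=D(S\|\gamma_2\,|\,T,T').$$
These are finite by \eqref{eq:crude}, and $a_1\geq a_2/2+\delta$. Since $T$ and $T'$ are independent,
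\begin{equation}\label{eq:infos}
2I(T;S)\leq I(T,T';S)=a_2-a_0\leq a_2.
\end{equation}
Let $M=\lceil e^{n(a_2+\delta)/2}\rceil$. Draw a codebook $(T_{ji}:j\leq M,\ i\leq n)$ of independent copies of $T$. For a given codebook, let $X$ have density
$$\frac1M\sum_{j=1}^M\bigotimes_{i=1}^n\nu_{T_{ji}}.$$
This density is bounded and almost surely has finite second moment.

\medskip\noindent\emph{The sum with a Gaussian.} By \eqref{eq:mix},
$$D(X+G\|\gamma_2)\geq\frac1M\sum_{j,i}D(\nu_{T_{ji}}*\gamma\|\gamma_2)-\log M.$$
The summands are i.i.d.\ with mean $a_1$. Their second moment is at most $m^3$, by \eqref{eq:crude} and $\mu\leq2\gamma$. So the first term on the right has mean $na_1$ and variance at most $nm^3/M\leq1/4$. By Chebyshev's inequality it is at least $na_1-1$ with probability at least $3/4$. On that event \eqref{eq:pack} holds.

\medskip\noindent\emph{The sum with an independent copy.} Define
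$$P_{jk}=\bigotimes_i(\nu_{T_{ji}}*\nu_{T_{ki}}),\qquad P_j=\bigotimes_i(\nu_{T_{ji}}*\mu),\qquad Q=(\mu*\mu)^{\otimes n}.$$
The density of $X+X'$ is $M^{-2}\sum_{j,k}P_{jk}$. Let $\bar P$ be the average of the $P_{jk}$ with $j\neq k$. The diagonal terms have total weight $1/M$, and \eqref{eq:crude} gives $\E D(P_{jj}\|\gamma_2)\leq nm^2$. By convexity,
\begin{equation}\label{eq:diag}
\E D(X+X'\|\gamma_2)\leq\E D(\bar P\|\gamma_2)+\frac{nm^2}M,
\end{equation}
where the expectations are over the codebook.

Given the codebook, draw $W$ from $P_{12}$. By symmetry, $\E D(\bar P\|\gamma_2)=\E\log(\bar P/\gamma_2)(W)$. The codewords with $j\geq3$ are independent of $W$ and the first two codewords. Averaging over them turns $\bar P$ into
$$\frac{(M-2)(M-3)Q+2(M-2)(P_1+P_2)+2P_{12}}{M(M-1)}\leq Q+\frac2M(P_1+P_2)+\frac4{M^2}P_{12}.$$
Unconditionally, $W$ has density $Q$. Apply Jensen's inequality, and then the bound $\log(1+\sum_l x_l)\leq\theta^{-1}\sum_l x_l^\theta$, valid for $x_l\geq0$ and $0<\theta\leq1$. We obtain
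\begin{equation}\label{eq:jensen}
\E D(\bar P\|\gamma_2)\leq na_0+\frac2\theta\,\E\Big(\frac{2P_1(W)}{MQ(W)}\Big)^\theta+\frac1\theta\,\E\Big(\frac{4P_{12}(W)}{M^2Q(W)}\Big)^\theta.
\end{equation}

The variables $\log(P_1/Q)(W)$ and $\log(P_{12}/Q)(W)$ are sums of $n$ independent copies of, respectively,
$$\log\frac{(\nu_T*\mu)(S)}{(\mu*\mu)(S)}\qquad\text{and}\qquad\log\frac{(\nu_T*\nu_{T'})(S)}{(\mu*\mu)(S)}.$$
These have means $I(T;S)$ and $I(T,T';S)$. Let $\imath$ denote either of them. As a log-likelihood ratio, it satisfies $\E e^{-\imath}\leq1$. Also $\gamma_2/4\leq\mu*\mu\leq4\gamma_2$, so \eqref{eq:crude} gives
$$\imath\leq\log4+\frac m2\log(2m)+\frac{|S|^2}4.$$
It follows that $\E e^{|\imath|/m^2}\leq7$. Taylor's theorem then yields, for $\theta\leq1/(2m^2)$,
$$\E e^{\theta\imath}\leq1+\theta\,\E\imath+\frac{\theta^2}2\E\big[\imath^2e^{\theta|\imath|}\big]\leq\exp\big(\theta\,\E\imath+O(\theta^2m^4)\big).$$
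Take $\theta=m^{-8}$. By \eqref{eq:infos} and the choice of $M$, each of the two expectations on the right of \eqref{eq:jensen} is at most
$$4\exp\big(-\tfrac12n\theta\delta+O(n\theta^2m^4)\big)\leq4e^{-n/(4m^{11})}.$$
Combining this with \eqref{eq:diag}, and using $n\geq m^{12}$,
$$\E D(X+X'\|\gamma_2)\leq na_0+12m^8e^{-n/(4m^{11})}+nm^2e^{-n/(2m^3)}\leq na_0+\tfrac12e^{-n/(5m^{11})}.$$
By Markov's inequality, \eqref{eq:cover} holds with probability at least $1/2$. Hence some codebook satisfies both \eqref{eq:cover} and \eqref{eq:pack}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ be the least odd multiple of $\pi$ above $4\sqrt{\log d}$, and take $m$ and $(T,Y)$ from Theorem~\ref{thm:side}. For large $d$ we have $m\leq e^{81\sqrt{\log d}}$, and $n=\lfloor d/m\rfloor$ satisfies $n\geq m^{12}\sqrt d$. Apply Theorem~\ref{thm:code}, and append $d-nm$ independent standard Gaussian coordinates, which changes neither relative entropy. The resulting $X$ in $\R^d$ satisfies
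\begin{equation}\label{eq:both}
D(X+X'\|\gamma_2)\leq2d^{-11/5}+e^{-\sqrt d}\leq\frac1d,\qquad D(X+G\|\gamma_2)\geq\frac d{4m^4}-2.
\end{equation}

It remains to pass from $G$ to $Z$. Let $b$ be the mean of $X$, and let its covariance $K$ have eigenvalues $k_1,\ldots,k_d$. Then
$$D(X+X'\|\gamma_2)=D(X+X')+|b|^2+\frac12\sum_i(k_i-1-\log k_i).$$
So $D(X+X')\leq1/d$, $|b|^2\leq1/d$ and $\sum_i(k_i-1)^2\leq8/d$. By Cauchy--Schwarz, $\sum_i|k_i-1|$ and $\sum_i|\log k_i|$ are $O(1)$.

Let $G_+$ be an independent Gaussian whose covariance is the positive part of $K-I$. The covariance of $G+G_+$ dominates $K$. By data processing,
\begin{align*}
h(X+Z)-h(X+G)&\leq h(X+G+G_+)-h(X+G)\\
&=I(G_+;X+G+G_+)\leq I(G_+;G+G_+)=O(1).
\end{align*}
Since $\E|X+G|^2=2d+O(1)$, we also have
$$h(X+G)=\frac d2\log(4\pi e)-D(X+G\|\gamma_2)+O(1).$$
A Gaussian with covariance $2K$ has entropy $\frac d2\log(4\pi e)+O(1)$. Therefore, by \eqref{eq:both},
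$$D(X+Z)\geq D(X+G\|\gamma_2)-O(1)\geq d\,e^{-400\sqrt{\log d}}.$$
Finally, replacing $X$ by $K^{-1/2}(X-b)$ makes it isotropic and leaves $D(X+X')$ and $D(X+Z)$ unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By Theorem~\ref{thm:main}, in some dimension $d_0$ there is an isotropic vector for which $c_0=h(X+X')-h(X+Z)$ is positive. For $d\geq d_0$, concatenate $\lfloor d/d_0\rfloor$ independent copies of it, and fill the remaining coordinates with independent standard Gaussians. The entropy difference is additive over independent blocks, so it is at least $c_0d/(2d_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:channel}]
The maximum entropy property gives
$$C\leq\frac d2\log(4\pi e)-h(X)=I(X';X'+X)+D(X+X').$$
Also $I(Z;Z+X)=I(X';X'+X)+D(X+X')-D(X+Z)$, and $I(X';X'+X)\leq C$. Both claims now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{R\'enyi divergence of order two}\label{s:renyi}

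We use Bargmann's theorem~\cite{Bargmann} in the following form. Let $\lambda$ be the probability measure $\pi^{-d}e^{-|w|^2}dw$ on $\mathbb C^d$, and write $w\cdot y=\sum_iw_iy_i$. The map sending $\phi$ to
$$w\longmapsto\int\phi(y)\,e^{w\cdot y-w\cdot w/2}\,\gamma(y)\,dy$$
is unitary from $L^2(\gamma)$ onto the space of entire functions in $L^2(\lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
By affine invariance, assume that $X$ and $Z$ are isotropic. We may also assume $D_2(X+X')<\infty$. Then $X+X'$, and hence $X$, has all exponential moments, so
$$F(w)=\E\exp\Big(\frac{w\cdot X}{\sqrt2}-\frac{w\cdot w}4\Big)$$
is entire. Consider the densities of $(X+X')/\sqrt2$ and $(X+Z)/\sqrt2$ relative to $\gamma$. By independence, their transforms are $F^2$ and $F$. Therefore
$$e^{D_2(X+X')}=\int|F|^4d\lambda\geq\Big(\int|F|^2d\lambda\Big)^2.$$
In particular, $F$ is the transform of an element of $L^2(\gamma)$. By uniqueness of Fourier transforms, that element is the relative density of $(X+Z)/\sqrt2$. Hence $\int|F|^2d\lambda=e^{D_2(X+Z)}$.
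\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The dimensions reached by the construction are extremely large, and we have not tried to reduce them. The coding step needs many blocks, so it does not decide \eqref{eq:ENT} for $d=1$, where the question was first posed. Nor does it address log-concave $X$.
\item Theorem~\ref{thm:main} excludes every bound of the form $D(X+Z)\leq C_1\,d^{1-a}D(X+X')^a$ with fixed $C_1$ and $a>0$. We do not know whether $D(X+X')=o(d)$ implies $D(X+Z)=o(d)$.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{AZ} E. Abbe and L. Zheng. A coordinate system for Gaussian networks. \emph{IEEE Trans. Inform. Theory}, 58, 2012.
\bibitem{Bargmann} V. Bargmann. On a Hilbert space of analytic functions and an associated integral transform, I. \emph{Comm. Pure Appl. Math.}, 14, 1961.
\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov and F. G\"otze. Regularized distributions and entropic stability of Cram\'er's characterization of the normal law. \emph{Stochastic Process. Appl.}, 126, 2016.
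\bibitem{EGK} N. El Fartass, L. Gavalakis and I. Kontoyiannis. $L^1$ stability of the entropy power inequality in $\R^d$ without moment assumptions. arXiv:2611.27790, 2026.
\bibitem{ENT} A. Eskenazis, P. Nayar and T. Tkocz. Gaussian mixtures: entropy and geometric inequalities. \emph{Ann. Probab.}, 46, 2018.
\bibitem{GKM} L. Gavalakis, I. Kontoyiannis and M. Madiman. The entropic doubling constant and robustness of Gaussian codebooks for additive-noise channels. arXiv:2403.07209, 2024.
\bibitem{HV} T. S. Han and S. Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory}, 39, 1993.
\bibitem{Hayashi} M. Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. \emph{IEEE Trans. Inform. Theory}, 52, 2006.
\bibitem{KoM} J. K\"orner and K. Marton. Comparison of two noisy channels. In \emph{Topics in Information Theory}, North-Holland, 1977.
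\bibitem{MNT} M. Madiman, P. Nayar and T. Tkocz. Two remarks on generalized entropy power inequalities. In \emph{Geometric Aspects of Functional Analysis}, Springer, 2020.
\bibitem{Petrov} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Steinberg} Y. Steinberg. Resolvability theory for the multiple-access channel. \emph{IEEE Trans. Inform. Theory}, 44, 1998.
\bibitem{Ky} Vu Khac Ky. A proof of the Eskenazis--Nayar--Tkocz conjecture on entropy maximization for cube projections. arXiv:2611.18798, 2026.
\bibitem{Wyner} A. D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory}, 21, 1975.
\bibitem{ZE} R. Zamir and U. Erez. A Gaussian input is not too bad. \emph{IEEE Trans. Inform. Theory}, 50, 2004.
\end{thebibliography}

\end{document}
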